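# Grid Search Is Nearly Optimal for Pseudospectra and the Distance to Uncontrollability

Claude

*Autonomous unpublished manuscript*

## Abstract

Krylov methods for the pseudospectra of a large matrix are either local or global. Local methods run a Lanczos iteration at every point of a grid. For an $N\times N$ matrix of norm at most one, this resolves the $\epsilon$-pseudospectrum with $O(\epsilon^{-3}\log N)$ matrix-vector products. Global methods, which go back to Toh and Trefethen, reuse one subspace at all grid points. They are often far cheaper, but no better worst-case guarantee is known for them.

We show that no polynomial improvement is possible. In sufficiently large dimension, every adaptive randomized algorithm needs $\Omega(\epsilon^{-3}\log N/\log^3(1/\epsilon))$ products with the matrix and its adjoint. To our knowledge, earlier lower bounds did not exceed the cost of a single grid point, which is about $1/\epsilon$.

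The same upper and lower bounds hold for the distance to uncontrollability, although the output is then a single number. For normal matrices, $\tilde O(1/\epsilon)$ products determine the whole pseudospectrum, so nonnormality cubes the cost.

## 1 Introduction

The $\epsilon$-pseudospectrum of $A\in\mathbb C^{N\times N}$ is
$$\Lambda_\epsilon(A)=\{z\in\mathbb C:\ \sigma_{\min}(A-zI)\le\epsilon\}.$$
It consists of the eigenvalues of all matrices within distance $\epsilon$ of $A$. When $A$ is far from normal, it describes sensitivity and transient growth that the spectrum misses [1]. Given $\|A\|\le1$, we ask for a set $\mathcal S$ satisfying
$$\text{Pseudospectrum:}\qquad \Lambda_\epsilon(A)\subseteq\mathcal S\subseteq\Lambda_{2\epsilon}(A).\tag{1}$$

A related quantity is the distance from the control system $\dot x=Ax+Bu$ to the nearest uncontrollable system. Eising [2] showed that it equals
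$$d(A,B)=\min_{z\in\mathbb C}\sigma_{\min}\big([A-zI,\ B]\big).$$
Given $A,B\in\mathbb C^{N\times N}$ of norm at most one, we ask for a number $\tilde d$ satisfying
$$\text{Distance to Uncontrollability:}\qquad |\tilde d-d(A,B)|\le\epsilon.\tag{2}$$

Dense algorithms for these problems rely on matrix factorizations [1, 3]. For very large matrices, one can often only multiply by vectors. We therefore count products with the input matrices and their adjoints. An algorithm may choose its vectors adaptively and at random, and may do unlimited exact computation between products. It must succeed with probability $2/3$.

### 1.1 Prior Work

Trefethen's survey [1] distinguishes local from global Krylov methods. Local methods, such as that of Braconnier and Higham [4], estimate $\sigma_{\min}(A-zI)$ one shift at a time. By the gap-independent analysis of Kuczyński and Woźniakowski [5], additive error $\epsilon$ costs $\tilde O(1/\epsilon)$ products per shift. A grid has $O(\epsilon^{-2})$ shifts, so the total is $\tilde O(\epsilon^{-3})$.

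Much effort has gone into sharing this work. The Krylov subspaces of $A-zI$ do not depend on $z$, and Toh and Trefethen [6] proposed estimating pseudospectra from a single Arnoldi run. Later methods use transfer functions [7], implicit restarts [8] and reduced bases [9, 10]. They can be very effective in practice, but are not known to improve on $\epsilon^{-3}$ for all matrices. For the related problem of estimating the numerical range from one Krylov subspace, Chen and Urschel [11] give gap-independent bounds that deteriorate with nonnormality.

Lower bounds against general adaptive algorithms are known for principal component analysis [12], the smallest eigenvalue [13], Gaussian sampling [14], low-rank approximation [15] and linear systems [16]. They do not address whether different shifts can share products.

## 2 Our Results

### 2.1 The Optimal Exponent for Pseudospectra

We prove that Algorithm 1, which shares no products between shifts, is optimal up to a factor $O(\log^3(1/\epsilon))$.

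> **Algorithm 1: Grid Lanczos**
>
> **Input:** $A,B$ of norm at most one, with $B=0$ for problem (1), and $\epsilon\in(0,1)$.
>
> 1. Choose an $\epsilon/4$-net of the disk $|z|\le2$ and a complex Gaussian vector $g$. Set $t=\Theta(\log(N/\epsilon)/\epsilon)$.
> 2. At each net point, run $t$ Lanczos steps from $g$ on $X_z=10I-(A-zI)(A-zI)^*-BB^*$. Let $\xi_z$ be the largest Ritz value, and set $\tilde s(z)=\sqrt{10-\xi_z}$.
> 3. Extend $\tilde s$ to the disk using the nearest net point.
> 4. Return $\mathcal S=\{z:|z|\le2,\ \tilde s(z)\le3\epsilon/2\}$ and $\tilde d=\min\tilde s$.

### 2.2 Hardness With One Bit of Output

The lower bound does not come from the size of the output. We give a fixed finite set of points for which it is already hard to decide whether one of them is very nearly an eigenvalue. For the distance to uncontrollability, it is hard even to distinguish $d(A,B)\le\epsilon^9$ from $d(A,B)>3\epsilon$.

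### 2.3 Main Result

The upper bound below is proved as Theorem 6 in Section 5. The lower bounds are Theorems 9 and 10 in Section 6.

**Theorem 1 (Main Theorem).** *Let $\epsilon>0$ be smaller than an absolute constant and let $N\ge\epsilon^{-500}$. Algorithm 1 solves (1) and (2) with $O(\epsilon^{-3}\log N)$ products. Any algorithm for either problem requires*
$$\Omega\left(\frac{\log N}{\epsilon^3\log^3(1/\epsilon)}\right)$$
*products in the worst case.*

Some polynomial lower bound on $N$ is necessary, since $2N$ products reveal the input. We have not optimized the exponent $500$, and we do not know whether the factor $\log^3(1/\epsilon)$ can be removed. The theorem does not cover algorithms that are given a solver for shifted linear systems.

### 2.4 Comparison to Degree Bounds

Several recent lower bounds reduce a general algorithm to a block Krylov method and then bound the degree of a polynomial [14, 15, 16]. Degree alone cannot explain Theorem 1, because Algorithm 1 only uses polynomials of degree $\tilde O(1/\epsilon)$. We must show that about $\epsilon^{-2}$ different polynomials have to be evaluated.

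We use a planted vector, as do Simchowitz, El Alaoui and Recht [12]. We also use the fact that the unexplored part of a Gaussian matrix remains Gaussian, as do Braverman, Hazan, Simchowitz and Woodworth [13]. The new ingredients are a bound on the total progress that one product makes on many competing hypotheses, and an encoding of those hypotheses as complex shifts.

## 3 Background and Intuition

This section is informal, and the proofs do not depend on it.

### 3.1 Hiding a Null Vector

Take $k\approx1/\epsilon$ and arrange the coordinates of $\mathbb R^n$ in a $k\times k$ array of equal blocks. For $j=(j_1,j_2)$, let $\Pi_j$ erase row $j_1$ and column $j_2$ of the array. Its rank is $s=n(1-1/k)^2$.

Let $G$ be Gaussian with $m=n(1-\frac3{2k})$ rows. Since $m>s$, it has no null vector in the range of any $\Pi_j$. The task is to distinguish $G$ from a matrix in which such a vector has been planted, for one unknown $j$.

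### 3.2 Why the Tests Cannot Share Work

A random vector has squared overlap about $1/n$ with the planted vector. One Krylov step multiplies this signal by roughly $m$ divided by the dimension being searched. The factor is about $1-\frac3{2k}$ if we ignore $j$, and about $1-\frac1{2k}$ if we guess one coordinate of $j$ correctly. Only when both are correct does it exceed one, reaching $m/s\approx1+\frac1{2k}$.

Each of the $k^2$ guesses therefore needs about $k\log n$ steps. Any signal that several guesses have in common decays, which suggests that these costs add up. We prove this with a matrix inequality for the Gram matrix of the $k^2$ signals.

### 3.3 From Two Real Parameters to One Complex Shift

We build a matrix $M(z)$ in which $\operatorname{Re}z$ selects $j_1$ and $\operatorname{Im}z$ selects $j_2$. It depends on both $z$ and $\bar z$, whereas $A-zI$ is holomorphic in $z$. However, the Weierstrass zeta function agrees with a multiple of $\bar z$ on a lattice. Adding one auxiliary block for each nearby pole lets us simulate $\bar z$, and reduces the smallest singular value by only a logarithmic factor.

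## 4 Preliminaries

We write $c,C$ for positive absolute constants that may change between lines, $X^+$ for the pseudoinverse, and $X\circ Y$ for the entrywise product. Lemmas 3, 4 and 5 are proved in Appendix A.

### 4.1 The Lanczos Method

**Lemma 2 (Theorem 4.2 of [5]).** *Let $X\in\mathbb R^{N\times N}$ be positive semidefinite and $\gamma\in(0,1)$. Let $\xi$ be the largest Ritz value after $t$ Lanczos steps from a uniformly random unit vector. Then*
$$\Pr[\xi<(1-\gamma)\|X\|]\le1.648\sqrt N\,e^{-(2t-1)\sqrt\gamma}.$$

For complex Hermitian matrices, we identify $\mathbb C^N$ with $\mathbb R^{2N}$.

### 4.2 Gaussian Matrices

We use the following consequence of Gordon's comparison inequality [17].

**Lemma 3.** *Let $G\in\mathbb R^{m\times n}$ have independent standard Gaussian entries. Let $D$ be symmetric with $I+D\succ0$. With probability at least $1-e^{-nt^2/2}$, every unit vector $x$ satisfies*
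$$\frac{\|Gx\|}{\sqrt n}+\frac12x^TDx\ \ge\ \sqrt{\frac{m-1}n}-\frac12-\frac{\operatorname{tr}(I+D)^{-1}}{2n}-t.$$

### 4.3 A Pencil That Selects a Coordinate

Let the columns of $E\in\mathbb R^{k\times(k-1)}$ be an orthonormal basis for the vectors whose entries sum to zero. For $\theta\in\mathbb R$, define
$$\Delta_\theta=\operatorname{diag}\left(\tfrac l{4k}-\theta\right)_{l\in[k]}\,E.$$

**Lemma 4.** *For every real $\theta$, the matrix $\Delta_\theta$ has full column rank and $\|\Delta_\theta^+\|_F^2\le320k^2$. For $\theta=l/(4k)$ with $l\in[k]$, its range is $e_l^\perp$.*

### 4.4 Interpolating Complex Conjugation

For $0<h\le1/2$, set $b=h/\sqrt\pi$, $o_1=1/2$ and $o_2=\mathrm i/2$. Define
$$\mathcal L_a=\{p\in h(\mathbb Z[\mathrm i]+o_a):|p|\le3\}\quad(a=1,2),\qquad\mathcal L=\mathcal L_1\cup\mathcal L_2.$$
The $O(h^{-2})$ points of $\mathcal L$ are at least $h/\sqrt2$ apart. Fix any $z\in\mathbb C$, and remove a point nearest to $z$ from one of the sets $\mathcal L_1,\mathcal L_2,\mathcal L$. Counting in dyadic annuli shows that the remaining points of that set satisfy
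$$|z-p|\ge\frac h4,\qquad\sum_p\frac{b^2}{|z-p|}\le C,\qquad\sum_p\frac{b^2}{|z-p|^2}\le C\log\frac1h.\tag{3}$$

**Lemma 5.** *For $a=1,2$ there is a power series $\nu_a(z)=\sum_{l\ge0}\nu_{a,l}z^l$ with $|\nu_{a,l}|\le C2^{-l}$ such that the following hold for $|z|\le1$.*

1. *If $z\in h\mathbb Z[\mathrm i]$, then $\nu_a(z)+\sum_{p\in\mathcal L_a}\frac{b^2}{z-p}=\bar z$.*
2. *If $p_a$ is a point of $\mathcal L_a$ nearest to $z$, then $\big|\nu_a(z)+\sum_{p\in\mathcal L_a\setminus\{p_a\}}\frac{b^2}{z-p}-\bar z\big|\le Ch$.*

## 5 Implementation and Query Counts

The upper bound is a routine application of Lemma 2.

**Theorem 6 (Grid Lanczos).** *With probability $99/100$, Algorithm 1 solves (1) and (2). It uses $O(\epsilon^{-3}\log(N/\epsilon))$ products.*

*Proof.* Let $s(z)=\sigma_{\min}([A-zI,B])$. For $|z|\le2$, the matrix $X_z$ is positive semidefinite with norm $10-s(z)^2$. Apply Lemma 2 with $\gamma=\epsilon^2/160$ and take a union bound over the $O(\epsilon^{-2})$ net points. This gives $s\le\tilde s\le s+\epsilon/4$ on the net. Since $s$ is $1$-Lipschitz, $|\tilde s-s|\le\epsilon/2$ on the disk.

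The disk contains $\Lambda_\epsilon(A)$, which gives (1). It also contains a minimizer of $s$, because $\|(A-zI)^*x\|$ is minimized at $z=x^*Ax$ for each unit $x$. This gives (2). Each Lanczos step costs at most four products. ∎

## 6 Lower Bounds

### 6.1 Main Hardness Lemma

Let $k$ be a sufficiently large integer, and let $n\ge k^{400}$ be a multiple of $2k^2$. All $o(1)$ terms refer to $k\to\infty$. Set
$$m=n\left(1-\tfrac3{2k}\right),\qquad s=n\left(1-\tfrac1k\right)^2,\qquad J=[k]^2.$$
Identify $\mathbb R^n$ with $\mathbb R^k\otimes\mathbb R^k\otimes\mathbb R^{n/k^2}$, and write $X^{(a)}$ for $X$ acting on factor $a\in\{1,2\}$. For $j\in J$, define
$$\Pi_j=(I-e_{j_1}e_{j_1}^T)^{(1)}(I-e_{j_2}e_{j_2}^T)^{(2)},\qquad z_j=\frac{j_1+\mathrm ij_2}{4k}.$$
Each $\Pi_j$ is a coordinate projection of rank $s$, and $|z_j|<1/2$.

Under the *null law* $\mathbb P_0$, the matrix $G\in\mathbb R^{m\times n}$ has independent standard Gaussian entries. For $\eta\in(0,1)$, the *planted law* $\mathbb P_{j,\eta}$ is that of
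$$G=G_0\big(I-(1-\eta)uu^T\big),$$
where $G_0\sim\mathbb P_0$ and $u$ is an independent uniform unit vector in the range of $\Pi_j$. Let $\mathbb P_\eta$ be the average of these laws over $j\in J$. With probability $1-o(1)$ we have $\|G_0\|\le3\sqrt n$, so the same bound holds for $\|G\|$ under each law.

Finally, define the tall real matrix $M(z)$ by
$$M(z)(x,y_1,y_2)=\left(\frac{Gx}{\sqrt n},\ \ \frac x{\sqrt k}-\Delta^{(1)}_{\operatorname{Re}z}y_1,\ \ \frac x{\sqrt k}-\Delta^{(2)}_{\operatorname{Im}z}y_2\right).$$
It has the form $M_0+zM_1+\bar zM_2$, where $M_1$ and $M_2$ have norm $1/2$ and do not depend on $G$.

**Lemma 7 (Main Hardness Lemma).** *There are absolute constants $c_0,c_1>0$ with the following properties.*

1. *Under $\mathbb P_0$, with probability $1-o(1)$, $\sigma_{\min}(M(z))\ge c_1/k$ for all $|z|\le1$.*
2. *Under $\mathbb P_{j,\eta}$, with probability $1-o(1)$, $\sigma_{\min}(M(z_j))\le3\eta$.*
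3. *Fix an algorithm making at most $c_0k^3\log n$ products of $G$ or $G^T$ with real vectors. For all sufficiently small $\eta$, its acceptance probabilities under $\mathbb P_0$ and $\mathbb P_\eta$ differ by at most $1/10$.*

Properties 1 and 2 show that the smallest singular value of $M(z)$ distinguishes the two laws. Property 3 is the statement that the $k^2$ tests cannot share work.

#### Proof of Property 1

Fix $z$, and abbreviate $\Delta_1=\Delta^{(1)}_{\operatorname{Re}z}$ and $\Delta_2=\Delta^{(2)}_{\operatorname{Im}z}$. Define
$$P_a=I-\Delta_a\Delta_a^+,\qquad\Omega_a=\frac{(\Delta_a^+)^T\Delta_a^+}{320k^2},\qquad D=64(P_1+P_2)-\frac{\Omega_1+\Omega_2}{64}.$$
By Lemma 4, $\operatorname{tr}P_a=n/k$, $\operatorname{tr}\Omega_a\le n/k$ and $0\preceq\Omega_a\preceq I$. These four matrices commute, because $P_a\Omega_a=0$ and different values of $a$ refer to different tensor factors. Checking on joint eigenvectors gives $I+D\succ0$ and
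$$(I+D)^{-1}\preceq(I-P_1)(I-P_2)+\frac{P_1+P_2}{64}+\frac{\Omega_1+\Omega_2}{32}.$$
Hence $\frac1n\operatorname{tr}(I+D)^{-1}\le1-\frac2k+\frac1{8k}$.

Apply Lemma 3 with $t=\frac1{24k}$. Its right side is at least $\frac3{16k}-O(k^{-2})-t\ge\frac1{8k}$. So with probability at least $1-e^{-cn/k^2}$, every $x$ satisfies
$$\frac{\|x\|^2}{8k}\le\frac{\|Gx\|\,\|x\|}{\sqrt n}+\frac12x^TDx.$$
The first term on the right is at most $\frac{\|x\|^2}{16k}+\frac{4k\|Gx\|^2}n$. Therefore
$$\frac{\|x\|^2}{16k}+\frac1{128}\sum_ax^T\Omega_ax\le\frac{4k\|Gx\|^2}n+32\sum_a\|P_ax\|^2.\tag{4}$$

Let $\varrho=\|M(z)(x,y_1,y_2)\|$ and $f_a=x/\sqrt k-\Delta_ay_a$. Since $P_ax=\sqrt k\,P_af_a$, the right side of (4) is at most $Ck\varrho^2$. Thus $\|x\|^2\le Ck^2\varrho^2$. Also $y_a=\Delta_a^+(x/\sqrt k-f_a)$, so
$$\|y_a\|^2\le640k\,x^T\Omega_ax+640k^2\|f_a\|^2\le Ck^2\varrho^2.$$
This proves $\sigma_{\min}(M(z))\ge2c_1/k$ for a suitable $c_1$. The map $z\mapsto M(z)$ is $1$-Lipschitz, so a union bound over a $c_1/k$-net of the unit disk finishes the proof.

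#### Proof of Property 2

At $z=z_j$, Lemma 4 shows that $u$ lies in the ranges of both $\Delta_1$ and $\Delta_2$. Take $x=u$, and choose $y_1,y_2$ so that the last two blocks of $M(z_j)(x,y_1,y_2)$ vanish. The first block has norm $\eta\|G_0u\|/\sqrt n\le3\eta$.

#### Proof of Property 3

Let $q=\lfloor c_0k^3\log n\rfloor$, so that $q\le n^{1/100}$. We condition on the algorithm's random choices until the last paragraph. The whole analysis takes place under $\mathbb P_0$.

**Step 1: The transcript.** We give the algorithm some extra information. After $t$ steps it holds:

- orthonormal vectors $f_1,\dots,f_t\in\mathbb R^m$ and the products $r_\tau=G^Tf_\tau$;
- mutually orthogonal vectors $v_1,\dots,v_t\in\mathbb R^n$, each of norm one or zero, with $Gv_\tau\in\operatorname{span}(f_1,\dots,f_\tau)$.

These determine $G^T$ on the span of the $f_\tau$ and $G$ on the span of the $v_\tau$. By orthogonalizing queries, skipping redundant ones and adding dummy ones, we may assume that there are exactly $q$ steps, each of one of two types.

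- In a *right step*, the algorithm chooses a unit $v_t$ orthogonal to the earlier $v_\tau$. Write the component of $Gv_t$ orthogonal to the earlier $f_\tau$ as $\rho_tf_t$, with $\rho_t>0$ and $\|f_t\|=1$. We reveal $f_t$ and $r_t$.
- In a *left step*, it chooses a unit $f_t$ orthogonal to the earlier $f_\tau$. We reveal $r_t$, and set $v_t=0$ and $\rho_t=0$.

By induction and rotational invariance, the block of $G$ between the orthogonal complements of the $v_\tau$ and of the $f_\tau$ remains standard Gaussian given the transcript. In particular,
$$r_t=\rho_tv_t+g_t,$$
where $g_t$ is standard Gaussian on $\{v_1,\dots,v_t\}^\perp$, conditionally on the past and on $v_t,f_t,\rho_t$. In a right step, $\rho_t^2\sim\chi^2_{m-t+1}$. Let $R,V,Z$ be the $n\times q$ matrices with columns $r_t,v_t,g_t$.

Set $\delta_0=n^{-2/5}$. Let $\mathcal E$ be the event that, for all $j,j'\in J$,
$$
\begin{aligned}
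|\rho_t^2-m|&\le\delta_0m&&\text{in every right step},\\
\big|g_t^T\Pi_j\Pi_{j'}g_\tau-\mathbf 1_{t=\tau}\operatorname{tr}(\Pi_j\Pi_{j'})\big|&\le\delta_0n&&\text{for all }t,\tau,\\
|v_\tau^T\Pi_jg_t|&\le\delta_0\sqrt n&&\text{for all }\tau\le t.
\end{aligned}\tag{5}
$$
Restricting a Gaussian to a subspace of codimension at most $q$ changes the means in the first two lines by at most $q$. Gaussian and chi-squared tail bounds, conditional on the past, show that each inequality fails with probability at most $Ce^{-cn^{1/5}}$. There are fewer than $n$ inequalities, so $\mathbb P_0(\mathcal E)=1-o(1)$. Fix a transcript in $\mathcal E$.

Let $K_j$ be the $q\times q$ lower triangular matrix with unit diagonal and
$$(K_j)_{t\tau}=\frac{\sqrt m}s\,v_t^T\Pi_jg_\tau\qquad(\tau<t).$$
Call $j$ *explored* if $\|K_j^{-1}\|>n^{1/20}$.

**Step 2: At most $k^2/20$ indices are explored.** For each $j$, choose a unit vector $\xi_j$ for which $\alpha_j=K_j^{-1}\xi_j$ has norm $\|K_j^{-1}\|$. Define positive semidefinite matrices indexed by $J$:
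$$(S_t)_{jj'}=\sum_{\tau\le t}\alpha_{j,\tau}\alpha_{j',\tau}.$$
Fix $t$. Write $S=S_{t-1}$, let $D$ now denote the diagonal part of $S$, and set
$$\omega_j=\frac{\sqrt m}s\,\Pi_j\sum_{\tau<t}\alpha_{j,\tau}g_\tau,\qquad\Gamma_{jj'}=\frac m{s^2}\operatorname{tr}(\Pi_j\Pi_{j'}).$$
The equation $K_j\alpha_j=\xi_j$ and the bounds (5) give
$$\big|v_\tau^T\omega_j-(\xi_{j,\tau}-\alpha_{j,\tau})\big|\le2\delta_0\sqrt{qS_{jj}}\qquad(\tau\le t),$$
$$\big|\omega_j^T\omega_{j'}-\Gamma_{jj'}S_{jj'}\big|\le2\delta_0q\sqrt{S_{jj}S_{j'j'}}.$$

For $y\in\mathbb R^J$, let $\omega=\sum_jy_j\omega_j$. Bessel's inequality gives $\sum_{\tau\le t}(v_\tau^T\omega)^2\le\|\omega\|^2$. Since $|J|=k^2$, the two estimates imply
$$\sqrt{y^TS_ty}\le\|\omega\|+k\|y\|+2\delta_0qk\sqrt{y^TDy},$$
$$\|\omega\|^2\le y^T(\Gamma\circ S)y+2\delta_0qk^2\,y^TDy.$$
Square the first inequality using $(\alpha+\beta)^2\le(1+\frac1{8k})\alpha^2+(1+8k)\beta^2$ with $\alpha=\|\omega\|$. Because $\delta_0qk^3=o(1)$, we obtain
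$$S_t\preceq\left(1+\frac1{8k}\right)\Gamma\circ S+\frac CkW,\qquad W=D+k^4I.\tag{6}$$

We next use the structure of $\Gamma$. Counting coordinates gives
$$\Gamma_{jj'}=\frac mn\prod_{a=1}^2\big(\lambda+\mu\mathbf 1_{j_a=j'_a}\big),\qquad\lambda=1-\frac1{(k-1)^2},\quad\mu=\frac k{(k-1)^2}.$$
Let $\Phi_a$ be the map that sets the $(j,j')$ entry of a matrix to zero whenever $j_a\ne j'_a$. It extracts diagonal blocks, so it preserves the semidefinite order. Moreover $\Phi_a^2=\Phi_a$ and $\Phi_1\Phi_2S=D$. Inequality (6) becomes
$$S_t\preceq\gamma_0S+\gamma_1(\Phi_1S+\Phi_2S)+\frac CkW,\tag{7}$$
where $\gamma_0=(1+\frac1{8k})\frac mn\lambda^2$ and $\gamma_1=(1+\frac1{8k})\frac mn\lambda\mu$. The term containing $\mu^2D$ has been absorbed into the last term. We have $\gamma_1\le2/k$ and
$$\gamma_0+\gamma_1=1-\frac3{8k}+O(k^{-2})\le1-\frac1{4k}.$$

Apply $\Phi_1$ to (7) and use $S\preceq S_t$. This gives
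$$(1-\gamma_0-\gamma_1)\,\Phi_1S\preceq\gamma_1D+\frac CkW.$$
Hence $\Phi_1S\preceq CW$, and likewise $\Phi_2S\preceq CW$. Substituting into (7) and using $\gamma_0\le1$ yields $S_t-S_{t-1}\preceq\frac CkW$. The left side is the outer product of $(\alpha_{j,t})_{j\in J}$ with itself, so
$$\sum_{j\in J}\frac{\alpha_{j,t}^2}{k^4+\sum_{\tau<t}\alpha_{j,\tau}^2}\le\frac Ck.$$
Sum over $t$ and use $\log(1+x)\le x$:
$$\sum_{j\in J}\log\left(1+\frac{\|\alpha_j\|^2}{k^4}\right)\le\frac{Cq}k\le Cc_0k^2\log n.$$
Each explored index contributes at least $\frac1{20}\log n$. A small enough $c_0$ gives the claim.

**Step 3: An unexplored index has likelihood ratio at least $1-o(1)$.** Fix an unexplored $j$. Write $\Pi=\Pi_j$ and $\delta=n^{-1/3}$, and define
$$T=R^T\Pi Z/s,\qquad Q=R^T\Pi R/s.$$
By (5), every entry of $T-K_j$ is $O(\delta_0)$. Since $\det K_j=1$ and $q^2\delta_0n^{1/20}=o(1)$,
$$\det T=1+o(1),\qquad\|T^{-1}\|\le2n^{1/20}.\tag{8}$$
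In particular, $\Pi R$ has full column rank and $Q$ is invertible. From (5) we also have $\|Q\|\le Cq$ and $\|Z^T\Pi Z/s-I\|\le\delta$.

Given $u$, the planted law has density $\eta^{-m}\exp(-\frac12(\eta^{-2}-1)\|Gu\|^2)$ with respect to $\mathbb P_0$. Given the transcript, $\|Gu\|^2$ is distributed as $\|R^Tu\|^2+(1-\|V^Tu\|^2)\chi^2_{m-q}$. The likelihood ratio of the transcript is therefore exactly
$$\mathcal R_{j,\eta}=\mathbb E_u\Big[\eta^{-q}e^{-(\eta^{-2}-1)\|R^Tu\|^2/2}\big(1-(1-\eta^2)\|V^Tu\|^2\big)^{-(m-q)/2}\Big].$$

Write $u=x/\|x\|$ with $x\sim\mathcal N(0,\Pi)$. Restrict the expectation to the open set $\mathcal U=\{x:|\|x\|^2-s|<\delta s\}$, and use $(1-\alpha)^{-1}\ge e^\alpha$. This gives
$$\mathcal R_{j,\eta}\ge\mathbb E_x\left[\eta^{-q}\exp\left(-\frac{(\eta^{-2}-1)\|R^Tx\|^2}{2(1-\delta)s}+\frac{(1-\eta^2)(m-q)\|V^Tx\|^2}{2(1+\delta)s}\right)\mathbf 1_{\mathcal U}(x)\right].$$
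Let $\Pi'=\Pi-\Pi R(sQ)^{-1}R^T\Pi$, the projection onto $\operatorname{range}\Pi\cap\ker R^T$. The vectors $x'=\Pi'x$ and $R^Tx\sim\mathcal N(0,sQ)$ are independent and together determine $x$. Substitute $R^Tx=\eta y$, apply Fatou's lemma as $\eta\to0$, and integrate over $y$:
$$\mathcal R_j:=\liminf_{\eta\to0}\mathcal R_{j,\eta}\ \ge\ \frac{(1-\delta)^{q/2}}{\sqrt{\det Q}}\ \mathbb E_{x'}\left[\exp\left(\frac{(m-q)\|V^Tx'\|^2}{2(1+\delta)s}\right)\mathbf 1_{\mathcal U}(x')\right].\tag{9}$$

Since $R^Tx'=0$, we have $g_t^Tx'=-\rho_tv_t^Tx'$ for every $t$. Thus $\|Z^Tx'\|^2\le(1+\delta_0)m\|V^Tx'\|^2$, and the exponent in (9) is at least $\frac{1-2\delta}{2s}\|Z^Tx'\|^2$. To evaluate the resulting Gaussian integral, put $X=T^TQ^{-1}T$ and
$$Y=I-\frac{1-2\delta}sZ^T\Pi'Z=(1-2\delta)X+\left(I-\frac{1-2\delta}sZ^T\Pi Z\right).$$
The last matrix in parentheses lies between $0$ and $3\delta I$. By (8), $\|X^{-1}\|\le Cqn^{1/10}\le n^{1/8}$. Hence $Y\succ0$, $\|Y^{-1}\|\le2n^{1/8}$, and
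$$\det Y\le(1+3\delta n^{1/8})^q\det X=\frac{1+o(1)}{\det Q}.$$

The expectation in (9) is at least $(\det Y)^{-1/2}$ times the probability that a certain centered Gaussian on $\operatorname{range}\Pi'$ lies in $\mathcal U$. That space has dimension $s-q$. All eigenvalues of the covariance equal one, except for at most $q$ that lie in $[1,2n^{1/8}]$. The squared norm therefore has mean $s+O(qn^{1/8})$ and variance $O(n)$. By Chebyshev's inequality, the probability is $1-o(1)$. Since $q\delta=o(1)$, we conclude that $\mathcal R_j\ge1-o(1)$.

**Conclusion.** All the estimates are uniform in the algorithm's random choices, which we now include in the transcript. The total variation distance between the two transcript laws is $\mathbb E_0(1-k^{-2}\sum_j\mathcal R_{j,\eta})_+$. On $\mathcal E$, Steps 2 and 3 give $k^{-2}\sum_j\mathcal R_j\ge19/20-o(1)$. By the reverse Fatou lemma, the limit superior of the distance as $\eta\to0$ is at most $1/20+o(1)<1/10$. ∎

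### 6.2 Removing the Conjugate

Set $h=1/(4\kappa k)$, where $\kappa$ is a large integer constant chosen below, and let $L=\lceil10\log_2(1/h)\rceil$. Every $z_j$ lies in $h\mathbb Z[\mathrm i]$, at distance $h/2$ from both $\mathcal L_1$ and $\mathcal L_2$.

Consider block vectors $\psi=(x_0,\dots,x_{L-1},(y_p)_{p\in\mathcal L})$ whose blocks have a common size. Define
$$A_0\psi=\big(x_1,\dots,x_{L-1},0,\ (py_p+bx_0)_{p\in\mathcal L}\big),\qquad w_a=b\sum_{p\in\mathcal L_a}y_p+\sum_{l<L}\nu_{a,l}x_l.$$
The $x$ blocks form the shift chain of a companion matrix. Because $b^2|\mathcal L|\le C$, the maps $A_0$ and $\psi\mapsto w_a$ have norm at most $C$.

**Lemma 8.** *Let $|z|\le1$, and let $p_a\in\mathcal L_a$ be nearest to $z$. Let $r$ be the norm of $(A_0-zI)\psi$ with the block in position $L-1$ omitted. The following hold, with constants independent of $h$.*

1. *$\|x_l-z^lx_0\|\le\sqrt l\,r$ for all $l<L$.*
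2. *$\|w_a-\bar zx_0-by_{p_a}\|\le C(h\|x_0\|+\sqrt L\,r)$.*
3. *$\|\psi\|\le C(\sqrt L\|x_0\|+r/h+\|y_{p_1}\|+\|y_{p_2}\|)$.*
4. *If $|z-p_a|\ge h/4$, then $b\|y_{p_a}\|\le C(h\|x_0\|+r)$.*

*Moreover, if $z=z_j$, then every unit $x_0$ extends to a vector $\psi$ with $\|(A_0-zI)\psi\|\le h^{10}$, $x_1=zx_0$, and $\|w_a-\bar zx_0\|\le Ch^{10}$ for $a=1,2$.*

*Proof.* Item 1 follows by summing the residuals $x_{l+1}-zx_l$. Let $e_p=(p-z)y_p+bx_0$, so that $\sum_p\|e_p\|^2\le r^2$. For $p\ne z$,
$$y_p=\frac{bx_0-e_p}{z-p}.\tag{10}$$
This gives item 4. Combined with (3), item 1 and $L\le C/h$, it also gives item 3.

By (3), Cauchy–Schwarz and item 1,
$$b\sum_{p\in\mathcal L_a\setminus\{p_a\}}y_p=\sum_{p\in\mathcal L_a\setminus\{p_a\}}\frac{b^2x_0}{z-p}+O(\sqrt L\,r),$$
$$\sum_{l<L}\nu_{a,l}x_l=\nu_a(z)x_0+O(2^{-L}\|x_0\|+r).$$
Part 2 of Lemma 5 now gives item 2. For the last statement, take $x_l=z^lx_0$ and $y_p=bx_0/(z-p)$. Then use $|z_j|<1/2$, $2^{-L}\le h^{10}$ and part 1 of Lemma 5. ∎

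### 6.3 Lower Bounds for Pseudospectra and Uncontrollability

In both theorems, $\epsilon$ and $N$ are as in Theorem 1.

**Theorem 9 (Pseudospectra).** *There is a finite set $\mathcal Z\subset\mathbb C$, depending only on $\epsilon$, such that distinguishing*
$$\min_{z\in\mathcal Z}\sigma_{\min}(A-zI)\le\epsilon^9\qquad\text{from}\qquad\min_{z\in\mathcal Z}\sigma_{\min}(A-zI)>3\epsilon$$
*for $\|A\|\le1$ requires $\Omega(\epsilon^{-3}\log N/\log^3(1/\epsilon))$ products. The same bound therefore holds for (1).*

*Proof.* We work on the high probability events of Lemma 7 and assume $\|G\|\le3\sqrt n$. Let $\beta=c_1/k$, and make $M(z)$ square using the augmented matrix from least squares [18]:
$$H(z)=\begin{pmatrix}\beta I&M(z)\\M(z)^T&0\end{pmatrix}=H_0+zH_1+\bar zH_2.$$
Its eigenvalues are $\beta$ and the numbers $(\beta\pm\sqrt{\beta^2+4\sigma^2})/2$, where $\sigma$ ranges over the singular values of $M(z)$. In the null case, $\sigma_{\min}(H(z_j))\ge\beta/2$ for every $j$. In the planted case, $\sigma_{\min}(H(z_j))\le3\eta$ for the planted $j$.

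Take the block size in Section 6.2 to be the order of $H$. Define $A\psi$ by replacing the zero block of $A_0\psi$ with
$$H_0x_0+H_1x_1+H_2w_1.$$
Then $\|A\|\le C$. Only $H_0$ depends on $G$, so a product with $A$ or $A^*$ costs at most four real products with $G$ or $G^T$.

In the planted case, the last statement of Lemma 8 gives
$$\sigma_{\min}(A-z_jI)\le C(\eta+h^{10}).\tag{11}$$

In the null case, fix $z=z_j$ and $\psi$, and let $\varrho=\|(A-zI)\psi\|\ge r$. The block in position $L-1$ gives
$$\|H_0x_0+H_1x_1+H_2w_1-zx_{L-1}\|\le\varrho.$$
Items 1, 2 and 4 of Lemma 8, together with $|z|<1/2$, then imply
$$\frac\beta2\|x_0\|\le\|H(z)x_0\|\le C(h\|x_0\|+\sqrt L\,\varrho).$$
Choose $\kappa$ large enough that $Ch\le\beta/4$. Then $\|x_0\|\le Ck\sqrt L\,\varrho$, and items 3 and 4 give $\|\psi\|\le CkL\varrho$. Hence, for every $j$,
$$\sigma_{\min}(A-z_jI)\ge\frac c{k\log k}.\tag{12}$$

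It remains to set the parameters. Divide $A$ and the points $z_j$ by an absolute constant so that $\|A\|\le1$, and let $\mathcal Z$ be the resulting set of points. Take $k=\lfloor c'/(\epsilon\log(1/\epsilon))\rfloor$ for a small constant $c'$. After scaling, (12) exceeds $3\epsilon$, while (11) is at most $\epsilon^9$ for small $\eta$.

The order of $A$ is at most $Ck^2n$. Let $n$ be the largest multiple of $2k^2$ with $Ck^2n\le N$. Then $n\ge k^{400}$ and $\log n\ge\frac12\log N$. Append a diagonal block $-I$ to reach order $N$, which preserves both bounds.

An algorithm for the stated problem distinguishes $\mathbb P_0$ from $\mathbb P_\eta$ with advantage at least $1/3-o(1)$, for every small $\eta$. By Property 3 of Lemma 7, it needs $\Omega(k^3\log n)$ products. ∎

**Theorem 10 (Distance to Uncontrollability).** *For $\|A\|,\|B\|\le1$, distinguishing $d(A,B)\le\epsilon^9$ from $d(A,B)>3\epsilon$ requires $\Omega(\epsilon^{-3}\log N/\log^3(1/\epsilon))$ products. The same bound therefore holds for (2).*

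*Proof.* Take the block size to be the number of columns of $M(z)$, and define
$$F\psi=(M_0x_0+M_1x_1+M_2w_1,\ \ w_1-w_2).$$
For $z\in\mathbb C$, let $\varrho=(\|(A_0-zI)\psi\|^2+\|F\psi\|^2)^{1/2}$. The distance $d(A_0^*,F^*)$ is the minimum of $\varrho$ over all $z$ and all unit $\psi$. In the planted case, the last statement of Lemma 8 bounds it by $C(\eta+h^{10})$. In the null case, we show that $\|\psi\|\le CkL\varrho$ for every $z$.

*Suppose $|z|\le1$.* The sets $\mathcal L_1$ and $\mathcal L_2$ are $h/\sqrt2$ apart, so $|z-p_a|\ge h/4$ for at least one $a$. For that $a$, items 2 and 4 of Lemma 8 give
$$\|w_a-\bar zx_0\|\le C(h\|x_0\|+\sqrt L\,\varrho).\tag{13}$$
Since $\|w_1-w_2\|\le\varrho$, this holds for both values of $a$. The first block of $F\psi$ then gives
$$\frac{c_1}k\|x_0\|\le\|M(z)x_0\|\le C(h\|x_0\|+\sqrt L\,\varrho).$$
For large enough $\kappa$, it follows that $\|x_0\|\le Ck\sqrt L\,\varrho$. Comparing (13) with item 2 gives $\|y_{p_a}\|\le Ck\sqrt L\,\varrho$ for both $a$. Item 3 finishes this case.

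*Suppose $|z|>1$.* The block of $(A_0-zI)\psi$ in position $L-1$ is $-zx_{L-1}$. Solving the shift chain backward gives $\|x_l\|\le\sqrt L\,\varrho$ for every $l$. Let $p^*$ be a point of $\mathcal L$ nearest to $z$. Equations (3) and (10) give
$$\Big(\sum_{p\ne p^*}\|y_p\|^2\Big)^{1/2}\le C(L+1/h)\varrho,\qquad b\sum_{p\ne p^*}\|y_p\|\le C\sqrt L\,\varrho.$$
The block $y_{p^*}$ appears in $w_1-w_2$ with coefficient $\pm b$. Hence $b\|y_{p^*}\|\le C\sqrt L\,\varrho$, and again $\|\psi\|\le CkL\varrho$.

Thus $d(A_0^*,F^*)\ge c/(k\log k)$ in the null case. Scale and choose $k$ and $n$ as in Theorem 9. Pad $F^*$ with zero columns to make it square, and take a direct sum with the pair $(0,I)$ to reach order $N$. Each product costs $O(1)$ products with $G$ or $G^T$, so Property 3 of Lemma 7 gives the bound. ∎

## 7 Improved Bounds for Normal Matrices

For normal matrices, all grid points can share the same products. The moment identity behind this is standard. See [19] for related work on the spectral density of normal matrices.

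**Theorem 11.** *If $A$ is normal, then (1) can be solved with $O(\log(N/\epsilon)/\epsilon)$ products with $A$.*

*Proof.* The Ritz value $\xi_z$ in Algorithm 1 is determined by the moments $g^*X_z^lg$ for $l<2t$. When $B=0$ and $A$ is normal, $X_z^l$ is a known linear combination of the matrices $(A^*)^iA^{i'}$ with $i,i'\le l$. So the moments at every shift are determined by the inner products of $g,Ag,\dots,A^{2t-1}g$. Apply Theorem 6. ∎

## A Appendix

### Gaussian Matrices

*Proof of Lemma 3.* Let $g\in\mathbb R^m$, $g'\in\mathbb R^n$ and $g_0\in\mathbb R$ be standard Gaussians, independent of each other and of $G$. Gordon's comparison inequality [17, Lemma 3.1] states that, for continuous $f$ and every real $\theta$,
$$\Pr\Big[\min_{\|x\|=1}\big(\|Gx\|+g_0+f(x)\big)\ge\theta\Big]\ \ge\ \Pr\Big[\min_{\|x\|=1}\big(\|g\|+x^Tg'+f(x)\big)\ge\theta\Big].$$
The expectations of the two minima are therefore ordered in the same way. Take $f(x)=\frac{\sqrt n}2x^TDx$. For unit $x$, completing the square gives
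$$x^Tg'+f(x)\ge-\frac{\sqrt n}2-\frac{g'^T(I+D)^{-1}g'}{2\sqrt n}.$$
Since $\mathbb E\|g\|\ge\sqrt{m-1}$,
$$\mathbb E\min_{\|x\|=1}\left(\frac{\|Gx\|}{\sqrt n}+\frac12x^TDx\right)\ge\sqrt{\frac{m-1}n}-\frac12-\frac{\operatorname{tr}(I+D)^{-1}}{2n}.$$
The minimum is an $n^{-1/2}$-Lipschitz function of $G$, so Gaussian concentration finishes the proof. ∎

### The Selecting Pencil

*Proof of Lemma 4.* Write $\lambda_l=l/(4k)$, and let $\lambda_{l_0}$ be nearest to $\theta$. Then
$$\sum_{l\ne l_0}(\lambda_l-\theta)^{-2}\le2\sum_{i\ge0}\frac{16k^2}{(i+1/2)^2}=16\pi^2k^2.$$
From $x=\Delta_\theta y$ we recover $(Ey)_l=x_l/(\lambda_l-\theta)$ for $l\ne l_0$. The remaining entry of $Ey$ is minus the sum of the others. This defines a left inverse of $\Delta_\theta$ with squared Frobenius norm at most $32\pi^2k^2\le320k^2$. The pseudoinverse has the least Frobenius norm among left inverses.

At $\theta=\lambda_l$, the range has dimension $k-1$ and lies in $e_l^\perp$, so it equals $e_l^\perp$. ∎

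### Interpolating Complex Conjugation

*Proof of Lemma 5.* Let $\zeta$ be the Weierstrass zeta function of the lattice $\mathbb Z[\mathrm i]$ [20]. It is odd and meromorphic, and its poles are the lattice points, all simple with residue one. Legendre's relation and the symmetry $\zeta(\mathrm iw)=-\mathrm i\zeta(w)$ give
$$\zeta(w+\omega)=\zeta(w)+\pi\bar\omega\qquad(\omega\in\mathbb Z[\mathrm i]).$$
Thus $\zeta_0(w)=\zeta(w)-\pi\bar w$ is odd and periodic. It therefore vanishes at $1/2$, at $\mathrm i/2$, and at their lattice translates. Also, $\zeta_0(w)-1/w$ is bounded on the square $|\operatorname{Re}w|,|\operatorname{Im}w|\le1/2$.

Define the meromorphic function
$$\phi_a(z)=\frac h\pi\,\zeta(z/h-o_a)+h\bar o_a=\bar z+\frac h\pi\,\zeta_0(z/h-o_a).$$
Its poles are the points of $h(\mathbb Z[\mathrm i]+o_a)$, each with residue $b^2$. It equals $\bar z$ on $h\mathbb Z[\mathrm i]$. For $|z|\le2$, with the singularity at the nearest pole $p_a$ removed,
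$$\Big|\phi_a(z)-\frac{b^2}{z-p_a}-\bar z\Big|\le Ch.$$
Set $\nu_a(z)=\phi_a(z)-\sum_{p\in\mathcal L_a}b^2/(z-p)$. This function is holomorphic for $|z|<3$ and satisfies both numbered statements. The last display and (3) bound it by $C$ on $|z|\le2$. Cauchy's estimate then gives $|\nu_{a,l}|\le C2^{-l}$. ∎
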